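\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\par\smallskip\textbf{#1}}
\allowdisplaybreaks

\title{The sharp range of Sobolev exponents for the generalized Navier-Stokes-Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all pairs $\delta,s\ge0$ for which the Navier-Stokes-Maxwell equations in $\R^d$, $d\in\{2,3\}$, with dissipation $(-\Delta)^{d/2}$ are globally well-posed in $H^\delta\times H^s\times H^s$. They are given by $s-d\le\delta\le\min\{s+d,2s+\frac d2\}$, with the two corners $(\delta,s)=(\frac d2,0)$ and $(\frac{3d}2,\frac d2)$ removed. For every other pair, the solution with generic data is unbounded in this space on arbitrarily short initial time intervals. This decides all the pairs left open by Kang, Lee and Nguyen. The range contains the energy space, so the recent two-dimensional theorem of Miao and Zheng extends to three dimensions with dissipation $(-\Delta)^{3/2}$. In two dimensions we also determine exactly when the bounds can be independent of the speed of light.
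\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The system}

Let $d\in\{2,3\}$ and $c,\nu,\sigma>0$. We study the Cauchy problem for
\begin{equation}\label{NSM}\tag{NSM}
\left\{\begin{aligned}
\partial_tv+v\cdot\nabla v+\nabla\pi&=-\nu(-\Delta)^{d/2}v+j\times B,\\
\tfrac1c\partial_tE-\nabla\times B&=-j,\\
\tfrac1c\partial_tB+\nabla\times E&=0,\\
\sigma(cE+v\times B)&=j,\\
\dv v=\dv B&=0.
\end{aligned}\right.
\end{equation}
The velocity $v$, the electric and magnetic fields $E,B$ and the current $j$ are defined on $[0,\infty)\times\R^d$ and take values in $\R^3$. If $d=2$, then $\partial_3=0$ and the dissipation is the ordinary viscosity. We write $F=(E,B)$, $U=(v,E,B)$, and for $\delta,s\ge0$
\[
X^{\delta,s}:=\{U\in(H^\delta\times H^s\times H^s)(\R^d):\dv v=\dv B=0\}.
\]
A \emph{Leray solution} with data $U_0$ is a distributional solution which is weakly continuous in time with values in $X^{0,0}$, equals $U_0$ at $t=0$, and satisfies
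\begin{equation}\label{energy}
\|U(t)\|_{L^2}^2+2\int_0^t\nu\|v\|_{\dot H^{d/2}}^2+\frac1\sigma\|j\|_{L^2}^2\,dt'\le\|U_0\|_{L^2}^2\qquad\text{for all }t\ge0.
\end{equation}
Since \eqref{NSM} couples a parabolic equation with a hyperbolic one, the two exponents play different roles. Our question is which of the spaces $X^{\delta,s}$ are preserved by the flow.

\subsection{The state of the art}

\textbf{A. The case $d=2$.} Masmoudi \cite{Mas} proved global well-posedness (GWP) for $\delta=0$, $0<s<1$, and obtained higher regularity for $s\ge1$, $s-2<\delta\le s$. Local solutions and small solutions in a logarithmic refinement of the energy space were built in \cite{IK,GIM}. Ars\'enio and Gallagher \cite{AG} found estimates which are uniform as $c\to\infty$. Kang, Lee and Nguyen \cite[Theorem 1.1]{KLN} proved GWP for $(\delta,s)\in\mathcal K_2$, where
\[
\mathcal K_d:=\left\{(\delta,s)\in[0,\infty)^2:s-\tfrac d2\le\delta\le\min\{s+\tfrac d2,2s\}\right\}\setminus\left\{(0,0),(0,\tfrac d2),(d,\tfrac d2)\right\}.
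\]
Their solutions satisfy \eqref{energy} and are bounded in $L^\infty(0,T;X^{\delta,s})$ independently of $c$, for each finite $T$. In \cite[Remark 1.1(5)]{KLN} they list as open the region above $\mathcal K_2$, the segment $\delta=0$, $1\le s\le2$, the line $\delta=s-2$, and the region below that line.

The pair $(0,0)$ was recently settled by Miao and Zheng in the revised version of \cite{MZ}. They prove existence, uniqueness and Lipschitz stability for all finite-energy data.

\medskip\noindent
\textbf{B. The case $d=3$.} For the dissipation $(-\Delta)^{3/2}$, GWP holds for $(\delta,s)\in\mathcal K_3$ by \cite[Theorem 1.2]{KLN}. The diagonal $\delta=s>0$ goes back to Wen and Ye, see \cite[Remark 1.2]{KLN}. We know of no well-posedness result with $s=0$. For the ordinary viscosity in three dimensions, which we do not consider, see \cite{AG,GIM,IK}.

\subsection{Main results}

Define
\[
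\mathcal R_d:=\left\{(\delta,s)\in[0,\infty)^2:s-d\le\delta\le\min\{s+d,2s+\tfrac d2\}\right\}\setminus\left\{(\tfrac d2,0),(\tfrac{3d}2,\tfrac d2)\right\}.
\]
The paper contains three results:
\begin{enumerate}
\item GWP for every pair in $\mathcal R_d$ (Theorem \ref{T1});
\item ill-posedness for every pair outside $\mathcal R_d$ (Theorem \ref{T2});
\item the exact range of $c$-independent bounds for $d=2$ (Theorem \ref{T3}).
\end{enumerate}

\subsubsection{Global well-posedness}

\begin{theorem}[The whole range]\label{T1}
Let $d\in\{2,3\}$ and $c,\nu,\sigma>0$.
\begin{enumerate}
\item[(i)] \textnormal{(Energy space).} Each $U_0\in X^{0,0}$ has exactly one Leray solution $U$. It belongs to $C([0,\infty);X^{0,0})$ and satisfies \eqref{energy} with equality. If $\|U_0\|_{L^2},\|\bar U_0\|_{L^2}\le\mathcal E_0$, then
\[
\|(\bar U-U)(t)\|_{L^2}\le Ce^{Ct}\|\bar U_0-U_0\|_{L^2},\qquad C=C(d,c,\nu,\sigma,\mathcal E_0).
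\]
\item[(ii)] \textnormal{(Higher regularity).} If $(\delta,s)\in\mathcal R_d$, then $U_0\mapsto U$ is a continuous map from $X^{\delta,s}$ to $C([0,T];X^{\delta,s})$ for every finite $T$. If also $s>0$, then
\[
\sup_{0\le t\le T}\|U(t)\|_{X^{\delta,s}}+\|v\|_{L^2(0,T;L^\infty)}\le C(T,d,\delta,s,c,\nu,\sigma,\|U_0\|_{X^{\delta,s}}).
\]
\item[(iii)] \textnormal{(Smoothing).} If $(\delta,s)$ and $(\delta',s)$ belong to $\mathcal R_d$ and $U_0\in X^{\delta,s}$, then $v\in C((0,\infty);H^{\delta'})$.
\end{enumerate}
\end{theorem}

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=.85]
\fill[black!12] (0,0)--(2,0)--(5,3)--(5,5)--(3,5)--(1,3)--(0,1)--cycle;
\fill[black!32] (0,0)--(1,0)--(5,4)--(5,5)--(4,5)--(1,2)--cycle;
\draw[->] (0,0)--(5.5,0) node[below]{$s$};
\draw[->] (0,0)--(0,5.5) node[left]{$\delta$};
\foreach \x in {1,...,5}{\node[below] at (\x,0){\footnotesize$\x$};\node[left] at (0,\x){\footnotesize$\x$};}
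\draw[thick] (5,3)--(2,0)--(0,0)--(0,1)--(1,3)--(3,5);
\draw[fill=white] (0,1) circle(2pt) (1,3) circle(2pt);
\node at (3,3){$\mathcal K_2$};
\node[rotate=45] at (3.8,1.3){$\delta=s-2$};
\node[rotate=45] at (1.8,4.3){$\delta=s+2$};
\end{tikzpicture}
\caption{The shaded region is $\mathcal R_2$. Its darker part is the range $\mathcal K_2$ of \cite{KLN}.}
\end{figure}

\begin{remark} Several points about Theorem \ref{T1} should be noted.
\begin{enumerate}
\item Strategy of proof for (i): For $d=2$ this part is the theorem of \cite{MZ}, and two ideas in our proof are due to that paper. One is a localized relative energy whose reference velocity is the transport velocity of a free wave. The other is a matrix weight adapted to the Leray projection. Our implementation accommodates the nonlocal operator $(-\Delta)^{3/2}$ through Lemma \ref{Lweight}. It covers both dimensions and uses no result of \cite{MZ}.
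\item Strategy of proof for (ii): Estimates which are $L^2$ in time exchange $\frac d2$ derivatives between $v$ and $F$. We measure $j\times B$ in $L^\infty$ in time and $v\times B$ in $L^1$ in time, which gives $d$ derivatives in each direction. On the line $s=0$ we use the sign of the friction term $(v\times B)\times B$.
\item For $s=0<\delta$ our bounds are uniform on compact sets of data. We claim neither uniformity on bounded sets nor $v\in L^2_tL^\infty_x$ there. The bounds for $v$ in $L^2_tH_x^{\delta+d/2}$ and $j$ in $L^2_tH_x^s$, proved in \cite{KLN} on $\mathcal K_d$, are not claimed on the larger range.
\end{enumerate}
\end{remark}

\subsubsection{Ill-posedness}

\begin{theorem}[Optimality of the range]\label{T2}
Let $d\in\{2,3\}$, $c,\nu,\sigma>0$ and $(\delta,s)\in[0,\infty)^2\setminus\mathcal R_d$. For all $U_0$ in a residual, hence dense, subset of $X^{\delta,s}$, the Leray solution satisfies
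\[
U\notin L^\infty(0,T;X^{\delta,s})\qquad\text{for every }T>0.
\]
\end{theorem}

\begin{remark}
Outside $\mathcal R_d$, well-posedness thus fails even locally in time and for small data. For the list in \cite[Remark 1.1(5)]{KLN} the answers are as follows. The segment $\delta=0$, $1\le s\le2$ and the line $\delta=s-2$ are admissible, and nothing below that line is. Above $\mathcal K_2$ one can gain exactly one more derivative on $v$, except at the endpoints $(\delta,s)=(1,0)$ and $(3,1)$.
\end{remark}

\subsubsection{Dependence on the speed of light}

The constants in Theorem \ref{T1} depend on $c$. In two dimensions this cannot be avoided in the new part of the range.

\begin{theorem}[Bounds independent of $c$]\label{T3}
Let $d=2$, fix $\nu,\sigma>0$ and $\delta,s\ge0$, and let $U^c$ be the Leray solution with data $U_0\in X^{\delta,s}$. If $(\delta,s)\in\mathcal K_2\cup\{(0,0)\}$, then
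\[
\sup_{c\ge1}\,\sup_{0\le t\le T}\|U^c(t)\|_{X^{\delta,s}}
\]
is finite for all $U_0$ and all finite $T$. For every other pair it is infinite for all $T>0$ and all $U_0$ in a residual set.
\end{theorem}

The first assertion is \cite[Theorem 1.1]{KLN} together with \eqref{energy}. Our contribution is the second.

Sections \ref{S2}, \ref{S3} and \ref{S4} contain the proofs of the three theorems. Section \ref{SA} collects the linear and bilinear estimates.

\section{Proof of Theorem \ref{T1}}\label{S2}

The substitution $U(t,x)=c\,U'(\sigma c^2t,\sigma cx)$ reduces the problem to $c=\sigma=1$, with a new value of $\nu$. Put $\Lambda=(-\Delta)^{1/2}$, $S(t)=e^{-\nu t\Lambda^d}$ and $\M F=(\nabla\times B,-\nabla\times E)$. Let $\PP$ be the Leray projection and $\QQ=\mathrm{Id}-\PP$. The system becomes
\[
\partial_tv+\nu\Lambda^dv=\PP(f-g),\qquad\partial_tF-\M F=-(j,0),\qquad f:=j\times B,\quad g:=v\cdot\nabla v.
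\]
We call data and solutions \emph{smooth} if they lie in $H^\infty=\bigcap_\ell H^\ell$, locally uniformly in time. Smooth data have global smooth solutions by \cite[Theorems 1.1 and 1.2]{KLN}. By \eqref{energy} and $\|v\|_{L^4}^2\lesssim\|v\|_{L^2}\|v\|_{\dot H^{d/2}}$, a Leray solution with $\|U_0\|_{L^2}\le\mathcal E_0$ satisfies, on each time interval of length at most one,
\begin{equation}\label{basic}
\|v\|_{L^4_{t,x}}+\|\nabla v\|_{L^2_{t,x}}+\|f\|_{L^2_tL^1_x}+\|g\|_{L^{4/3}_{t,x}}\le C(d,\nu,\mathcal E_0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}-(i)]
Constants in this proof depend only on $d,\nu,\mathcal E_0$. Let $U$ be a smooth solution with $\|U_0\|_{L^2}\le\mathcal E_0$.

\step{Step 1: A localized relative energy.}
Fix $t_0\in(0,1)$, $x_0\in\R^d$ and $\omega\in\R^3$. For $t\in(0,t_0)$ set $\tau=t_0-t$ and $r=\tau^{1/d}$. Write $h_r(y)=h((y-x_0)/r)$ for any function $h$, and let
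\begin{equation}\label{weights}
\psi(y)=\langle y\rangle^{-\frac{d+1}2},\qquad\chi=\psi^2,\qquad\beta(y)=|y|^2\langle y\rangle^{-3},\qquad\langle y\rangle=(1+|y|^2)^{1/2}.
\end{equation}
Define $a(t)=(S(\tau)v(t))(x_0)$ and $w=v(t)-a(t)$. With all fields evaluated at time $t$, put
\begin{gather*}
J^2=\int\chi_r|j|^2\,dy,\qquad Z^2=\int\chi_r|E+\omega\times B|^2\,dy,\qquad b^2=\int\beta_r|B|^2\,dy,\\
\gamma^2=\int\min\{r|\xi|,(r|\xi|)^{-1}\}^{1/2}\,|\xi|^d|\hat v(\xi)|^2\,d\xi.
\end{gather*}
Let $K$ be the kernel in Lemma \ref{Lheat}, and let $A=K(0)$, a symmetric positive definite matrix. Our functional is
\[
Y(t):=\frac12(a-\omega)\cdot A^{-1}(a-\omega)+W,\qquad W:=\frac1{2\tau}\int\chi_r|w|^2\,dy.
\]

The equation for $v$ gives $\tau\dot a=\int K_r(f-g)\,dy$. Since $d\ge2$, Lemma \ref{Lheat} yields
\[
|K|+|\nabla K|\lesssim\psi,\qquad|K-\chi A|\lesssim\min\{|y|,|y|^{-d}\}\lesssim\psi\beta^{1/2}.
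\]
Hence, by H\"older's inequality,
\begin{equation}\label{adot}
\Big|\tau A^{-1}\dot a-\int\chi_rf\,dy\Big|\lesssim bJ+\tau^{1/4}\|g\|_{L^{4/3}}.
\end{equation}
We may instead write $g=\dv(v\otimes w)$ and integrate by parts. Lemma \ref{Lweight}(a) and $r^{d/2-1}\le1$ then give
\begin{equation}\label{adot2}
\tau|\dot a|\lesssim J\|B\|_{L^2}+r^{-1}\|v\|_{L^2}\|\psi_rw\|_{L^2}\lesssim J+\gamma.
\end{equation}

Next, $W\lesssim\gamma^2$ by Lemma \ref{Lweight}(a), and $|\partial_t(\tau^{-1}\chi_r)|\lesssim\tau^{-2}\chi_r$. Therefore
\[
\tau\dot W\le C\gamma^2-\nu\int\chi_rw\cdot\Lambda^dv-\dot a\cdot\int\chi_rw+\int\big(\chi_rw-\QQ(\chi_rw)\big)\cdot(f-g).
\]
The viscous term is at most $C\gamma^2$ by Lemma \ref{Lweight}(b). Parts (a), (c), (d) of that lemma and \eqref{adot2} give
\begin{align*}
|\dot a|\int\chi_r|w|&\lesssim\gamma(J+\gamma),&
\Big|\int\chi_rw\cdot g\Big|&=\frac12\Big|\int|w|^2v\cdot\nabla\chi_r\Big|\lesssim\gamma^2,\\
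\Big|\int\QQ(\chi_rw)\cdot f\Big|&\lesssim\gamma J,&
\Big|\int\QQ(\chi_rw)\cdot g\Big|&\le\int|v||w||\nabla\QQ(\chi_rw)|\lesssim\gamma^2.
\end{align*}
The remaining term is $\int\chi_rf\cdot w$. It combines with the term $\int\chi_rf\cdot(a-\omega)$ coming from \eqref{adot}, and Ohm's law gives
\[
f\cdot(v-\omega)=-|j|^2+j\cdot(E+\omega\times B).
\]
By Young's inequality we arrive at
\begin{equation}\label{Ydot}
\dot Y+\frac{J^2}{2\tau}\le C\frac{b^2}\tau Y+C\frac{\gamma^2+Z^2}\tau+C\tau^{-3/4}\|g\|_{L^{4/3}}Y^{1/2}.
\end{equation}

\step{Step 2: A pointwise bound.}
Integrate the identity $\frac12\partial_t|F|^2+\dv(E\times B)=-j\cdot E$ against the fixed weight $\beta_r$ over $(t,t_0)\times\R^d$. This gives
\[
b^2\le\int\beta_r|F(t_0)|^2\,dy+C\tau^{1-1/d}+C\tau^{1/2}.
\]
Since $\int_0^\infty\beta(y/r)\,\frac{dr}r=1$ for $y\ne0$, it follows that $\int_0^{t_0}b^2\,\frac{dt}\tau\le C$.

We can therefore apply Gronwall's lemma to \eqref{Ydot} on $(t_1,t_0)$, where $t_1\in(0,t_0/2)$. The last term of \eqref{Ydot} is absorbed into $\sup Y$. In the notation of Lemma \ref{Lheat},
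\[
Y(t_1)\lesssim|\omega|^2+v^*(t_0)^2+\gamma(t_1)^2,
\]
while $a(t)\to v(t_0,x_0)$ as $t\to t_0$. Averaging over $t_1$, we obtain
\begin{equation}\label{point}
|v(t_0,x_0)|^2+\int_{t_0/2}^{t_0}J^2\,\frac{dt}\tau\lesssim\Theta(t_0)+|\omega|^2+\int_0^{t_0}Z^2\,\frac{dt}\tau,
\end{equation}
where
\[
\Theta(t_0):=v^*(t_0)^2+\int_0^{t_0}\gamma^2\,\frac{dt}\tau+\Big(\int_0^{t_0}\tau^{-3/4}\|g\|_{L^{4/3}}\,dt\Big)^2.
\]
The function $\Theta$ does not depend on $x_0$ or $\omega$, and $\|\Theta\|_{L^1(0,1)}\le C$. For its first and third terms this follows from Lemma \ref{Lheat} and \eqref{basic}. By Fubini's theorem, the integral of its second term is at most $C\|v\|^2_{L^2_t\dot H_x^{d/2}}$.

\step{Step 3: Estimates against waves.}
Let $u(t)=e^{-it\Lambda}u_0$, where $u_0\in H^\infty$ is complex valued, and let $R$ be the Fourier multiplier with symbol $\xi/|\xi|$. Wherever $u(t_0,x_0)\neq0$, choose
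\[
\omega=\operatorname{Re}\frac{Ru(t_0,x_0)}{u(t_0,x_0)}
\]
in \eqref{point}. Multiply by $|u(t_0,x_0)|^2$ and integrate over $(0,1)\times\R^d$. The terms $\Theta$ and $|\omega|^2$ contribute at most $C\|u_0\|_{L^2}^2$. As $E$ and $B$ are real, the last term contributes at most
\[
\int_0^1\frac{d\tau}\tau\int_0^{1-\tau}\!\!\iint\chi\Big(\frac{x-y}r\Big)\big|u(t+\tau,x)E(t,y)+Ru(t+\tau,x)\times B(t,y)\big|^2\,dx\,dy\,dt.
\]
By Lemma \ref{Lnull} this is bounded by $C\|u_0\|_{L^2}^2\int_0^1\tau^{1/d-1}d\tau$. Thus
\[
\int_0^1\!\!\int|v|^2|u|^2+\int_0^{1/2}\!dt\int_0^t\frac{d\tau}\tau\iint\chi\Big(\frac{x-y}r\Big)|j(t,y)|^2|u(t+\tau,x)|^2\,dx\,dy\lesssim\|u_0\|_{L^2}^2.
\]

We now remove the time shift. Since $|e^{i\tau|\xi|}-e^{i\tau|\eta|}|\le\tau|\xi-\eta|$ and $|\xi|\hat\psi\in L^1$, the commutator $[\psi_r,e^{i\tau\Lambda}]$ has norm at most $C\tau/r$ on $L^2$. For any center of $\psi_r$ we get
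\[
\|\psi_ru(t)\|_{L^2}\le\|\psi_ru(t+\tau)\|_{L^2}+C\tau^{1-1/d}\|u_0\|_{L^2}.
\]
The square of the error is integrable against $d\tau/\tau$, and $j$ is bounded in $L^2_{t,x}$. Setting
\[
G_t(x):=\int_0^t\chi(x/\tau^{1/d})\,\frac{d\tau}\tau,\qquad V(t):=|v(t)|^2+G_t*|j(t)|^2,
\]
we conclude that $\int_0^{1/2}\!\int V|u|^2\lesssim\|u_0\|_{L^2}^2$. This extends to $u_0\in L^2$ by density, and to $e^{it\Lambda}u_0$ by conjugation.

Let $T\le\frac12$, and let $F'=(E',B')$ solve $\partial_tF'-\M F'=-(j',0)$ with $\dv B'=0$. Put
\begin{equation}\label{bracket}
[F']_T:=\|F'(0)\|_{L^2}+\|j'\|_{L^1(0,T;L^2)}.
\end{equation}
The magnetic part of a free Maxwell field is a sum of two waves of the above kinds, see \eqref{modes}. Duhamel's formula and Minkowski's inequality give $\int_0^T\!\int V|B'|^2\lesssim[F']_T^2$. Moreover,
\[
(1-e^{-\nu t|\xi|^d})^2|\xi|^{-d}\lesssim\min\{t,|\xi|^{-d}\}\lesssim\int_0^te^{-\tau^{2/d}|\xi|^2}\,d\tau,
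\]
and the last multiplier has a positive kernel bounded by $CG_t$. Hence
\[
\|(1-S(t))(j\times B')\|_{\dot H^{-d/2}}^2\lesssim\iint G_t(x-y)\,|j(x)||B'(y)|\,|j(y)||B'(x)|\,dx\,dy\le\int V|B'|^2.
\]
We have proved
\begin{equation}\label{mult}
\|v\times B'\|_{L^2(0,T;L^2)}+\|(1-S(t))(j\times B')(t)\|_{L^2(0,T;\dot H^{-d/2})}\lesssim[F']_T.
\end{equation}

\step{Step 4: Stability.}
Let $\bar U$ be any Leray solution with $\|\bar U_0\|_{L^2}\le\mathcal E_0$. Primes now denote differences: $U'=\bar U-U$, $j'=\bar j-j$, and so on. Add the energy inequalities for $\bar U$ and $U$, and subtract twice the identity obtained by testing the equations for $\bar U$ with the smooth solution $U$. This gives
\begin{multline}\label{rel}
\frac12\|U'(t)\|_{L^2}^2+\int_0^t\nu\|v'\|_{\dot H^{d/2}}^2+\|j'\|_{L^2}^2\\
\le\frac12\|U'_0\|_{L^2}^2+\int_0^t\!\!\int j'\cdot(v\times B')+(j\times B')\cdot v'-(v'\cdot\nabla v)\cdot v'.
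\end{multline}
For $T\le\frac12$ let
\[
D(T):=\sup_{t\le T}\|U'(t)\|_{L^2}^2+\int_0^T\|v'\|_{\dot H^{d/2}}^2+\|j'\|_{L^2}^2\,dt.
\]
Then $[F']_T^2\le2D(0)+2TD(T)$. Since $f'=j'\times\bar B+j\times B'$ and $g'=\bar v\cdot\nabla v'+v'\cdot\nabla v$, Lemma \ref{Lheat} and \eqref{basic} give
\[
\|S(t)v'(t)\|_{L^2(0,T;L^\infty)}\le\|(v')^*(2t)\|_{L^2(0,T)}\lesssim D(T)^{1/2}.
\]
In the term $(j\times B')\cdot v'$ of \eqref{rel}, split $v'=(1-S(t))v'+S(t)v'$. We bound the first piece by \eqref{mult} and the second by $\|j\|_{L^2}\|B'\|_{L^2}\|S(t)v'\|_{L^\infty}$. The term $j'\cdot(v\times B')$ is also controlled by \eqref{mult}. The convection term is at most $C\|\nabla v\|_{L^2}\|v'\|_{L^2}\|v'\|_{\dot H^{d/2}}$. Young's inequality now yields
\[
D(T)\le CD(0)+CTD(T)+C\int_0^T\big(\|j\|_{L^2}^2+\|\nabla v\|_{L^2}^2\big)D(t)\,dt.
\]
By Gronwall's lemma there is $T_*=T_*(d,\nu,\mathcal E_0)>0$ such that
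\begin{equation}\label{stab}
D(T_*)\le C\|\bar U_0-U_0\|_{L^2}^2.
\end{equation}

\step{Step 5: Existence and uniqueness.}
For two smooth solutions, \eqref{stab} can be iterated because the energy does not increase. This gives $D(T)\le Ce^{CT}D(0)$ for all $T$.

Approximate $U_0\in X^{0,0}$ by Fourier truncation. The corresponding smooth solutions $U^n$ form a Cauchy sequence in all the norms appearing in $D(T)$. The nonlinear terms converge in $L^1((0,T)\times\R^d)$. The limit $U$ is therefore a Leray solution, continuous in $L^2$, which satisfies the energy equality and the stated Lipschitz bound.

If $\bar U$ is another Leray solution with data $U_0$, apply \eqref{stab} to $\bar U$ and $U^n$. It follows that $\bar U=U$ on $[0,T_*]$. In particular \eqref{energy} is an equality for $\bar U$ at time $T_*$. Hence $\bar U(T_*+\cdot)$ is again a Leray solution, and the argument can be repeated.
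\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}-(ii) and (iii)]
Fix $(\delta,s)\in\mathcal R_d$, a time $T$, and an admissible weight $m$ as in Appendix A, where the norms $|\cdot|_\rho$ and $|\cdot|_{p,\rho}$ are defined. Consider a family of smooth data on which $|v_0|_\delta+|F_0|_s$ is bounded. If $s=0$, assume in addition that the family is precompact in $L^2$. Steps 6--9 show that on $[0,T]$, uniformly over the family,
\begin{equation}\label{apriori}
\|v\|_{L^2_tL^\infty_x}+|F|_{\infty,s}\le C\quad\text{if }s>0,\qquad|v|_{\infty,\delta}\le C\quad\text{if }\delta>0.
\end{equation}
We work on subintervals $I=[t_1,t_2]$ of length at most one.

\step{Step 6: The norm $\|v\|_{L^2_tL^\infty_x}$ for $s>0$.}
This is a version of the logarithmic argument of \cite{Mas}. Let $0<s_0<\min\{s,\frac d2\}$ and $L=\log(e+\|F\|_{L^\infty(I;H^{s_0})})$. By the time-independent form of \eqref{P2},
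\[
\|v\times B\|_{H^{s_0}}\lesssim(\|v\|_{L^\infty}+\|v\|_{H^{d/2}})\|B\|_{H^{s_0}}.
\]
The $H^{s_0}$ energy estimate for the Maxwell equations therefore gives
\[
L\le\log(e+\|F(t_1)\|_{H^{s_0}})+C|I|^{1/2}\big(1+\|v\|_{L^2(I;L^\infty)}\big).
\]
With $\frac1p=1-\frac{s_0}d$, Sobolev embedding yields
\begin{equation}\label{jB}
\|f\|_{H^{s_0-d/2}}\lesssim\|f\|_{L^p}\lesssim\|j\|_{L^2}\|B\|_{H^{s_0}}.
\end{equation}
Lemma \ref{Lheat}, used with the exponents $1$ and $p$, gives
\[
\|S(\tau)\PP f\|_{L^\infty}\lesssim\tau^{-1}\min\{1,\tau^{s_0/d}e^L\}\|j\|_{L^2}.
\]
The integral of the factor in front of $\|j\|_{L^2}$ over $0<\tau<1$ is at most $CL$. By Duhamel's formula, Lemma \ref{Lheat} and \eqref{basic}, we get $\|v\|_{L^2(I;L^\infty)}\lesssim L$.

These constants depend only on $d,\nu,s_0,\mathcal E_0$. On intervals of a fixed small length we thus have $L\le2\log(e+\|F(t_1)\|_{H^{s_0}})$. Iteration bounds $F$ in $L^\infty(0,T;H^{s_0})$ and $v$ in $L^2(0,T;L^\infty)$.

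\step{Step 7: The electromagnetic field for $0<s\le\delta+d$.}
By Step 6, $g$ is bounded in $L^1_tL^2_x$. Together with \eqref{jB} and \eqref{L1}, this gives the unweighted bound
\begin{equation}\label{vL1}
\|v\|_{\tilde L^1(0,T;H^{s_0+d/2})}\le C.
\end{equation}

Suppose first that $s<d$. We may then choose $s_0>\frac s2$, so that \eqref{vL1} controls $|v|_{1,s+d/2-s_0}$. By \eqref{L2} and \eqref{P2},
\[
|F|_{\infty,s}\le|F(t_1)|_s+C\|v\|_{L^1(I;L^\infty)}|F|_{\infty,s}+C.
\]
The middle term is absorbed when $|I|$ is small, and we iterate.

Suppose now that $s\ge d$. The previous case, with $\frac{3d}4$ in place of $s$, bounds $F$ in $L^\infty_{t,x}$. Put $\rho=s-d\in[0,\delta]$ and
\[
\mathcal N=|v|_{\infty,\rho}+|v|_{1,s},\qquad\eta=|I|^{1/2}+\|v\|_{L^2(I;L^\infty)}.
\]
Interpolation gives $|v|_{2,\rho+1}\lesssim|v|_{2,\rho+d/2}\le\mathcal N$. For $\eta\le1$, repeated use of \eqref{P1} yields
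\[
|v\otimes v|_{1,\rho+1}+|j\times B|_{1,\rho+1}\lesssim\eta(\mathcal N+|F|_{\infty,s}),\qquad|v\times B|_{1,s}\lesssim\eta|F|_{\infty,s}+\mathcal N.
\]
By \eqref{L1} and \eqref{L2},
\[
\mathcal N\lesssim|v(t_1)|_\rho+\eta(\mathcal N+|F|_{\infty,s}),\qquad|F|_{\infty,s}\lesssim|F(t_1)|_s+\eta|F|_{\infty,s}+\mathcal N.
\]
For small $\eta$ these imply $\mathcal N+|F|_{\infty,s}\lesssim|v(t_1)|_\rho+|F(t_1)|_s$. By Step 6, $[0,T]$ is the union of a bounded number of such intervals. The first half of \eqref{apriori} follows.

\step{Step 8: The velocity for $0<\delta<\frac d2$ and $s\ge0$.}
The high-frequency tails of $B(t)$ tend to zero in $L^2$, uniformly over the family and over $t\le T$. For $s>0$ this follows from Step 6. For $s=0$ it follows from precompactness and Part (i). Given $\eta>0$, we can therefore write
\[
B=B_1+B_2,\qquad\|B_1\|_{L^\infty_tL^2_x}\le\eta,\qquad\|B_2\|_{L^\infty_{t,x}}\le C_\eta.
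\]
Take $I$ with $\|v\|_{L^4(I\times\R^d)}\le\eta$. For $k\ge0$, split $v=y_k+z_k$ by restricting $\hat v$ to $|\xi|\le2^k$ and to $|\xi|>2^k$. Put
\[
x_k=\sup_I\|z_k\|_{L^2},\qquad\Sigma_k=1+\sum_{0\le l<k}2^{dl/2}x_l.
\]
Bernstein's inequality and $1+\frac d4\le\frac{3d}4$ give $\|y_k\|_{L^\infty}\lesssim\Sigma_k$ and $\|\nabla y_k\|_{L^4}\lesssim2^{dk/4}\Sigma_k$.

Test the velocity equation with $z_k$. The Lorentz force satisfies the one-sided bound
\[
(j\times B)\cdot z_k=-(E+y_k\times B)\cdot(z_k\times B)-|z_k\times B|^2\le\tfrac14|E+y_k\times B|^2,
\]
and $\|E+y_k\times B\|_{L^2}\le C_\eta+C\eta\Sigma_k$. Also $\int g\cdot z_k=\int(v\cdot\nabla y_k)\cdot z_k$. Consequently
\[
\frac d{dt}\|z_k\|_{L^2}^2+\nu2^{dk}\|z_k\|_{L^2}^2\le C_\eta+C\big(\eta^2+2^{-dk/2}\|v\|_{L^4}^2\big)\Sigma_k^2.
\]
We integrate and use the Cauchy-Schwarz inequality in time for the last term:
\[
x_k\le\|z_k(t_1)\|_{L^2}+C_\eta2^{-dk/2}+C\eta\sum_{l<k}2^{-d(k-l)/2}x_l.
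\]
Here $C$ does not depend on $\eta$. Multiply by $2^{\delta k}m_k$ and take the $\ell^2$ norm. Since $\delta<\frac d2$, the second term is square summable, and the third is absorbed for small $\eta$ by Young's convolution inequality. Since $\delta>0$, the first term contributes at most $C|v(t_1)|_\delta$. Thus $|v|_{\infty,\delta}\le C|v(t_1)|_\delta+C_\eta$ on $I$. By \eqref{basic}, a bounded number of such intervals cover $[0,T]$.

\step{Step 9: The velocity for $\delta\ge\frac d2$.}
In this case $s>0$, by the definition of $\mathcal R_d$. For $0<\rho\le\delta$, \eqref{P1} gives
\[
|g|_{2,\rho-d/2}\lesssim|v\otimes v|_{2,\rho}\lesssim\|v\|_{L^2(I;L^\infty)}|v|_{\infty,\rho}.
\]
Using \eqref{L1}, and absorbing this term on suitable subintervals, we obtain on $[0,T]$
\begin{equation}\label{vtop}
|v|_{\infty,\rho}\le C\big(1+|f|_{\infty,\rho-d}\big).
\end{equation}
Step 8 bounds $v$ in $L^\infty_tL^q_x$ for all $2\le q<\infty$. With Step 6, this bounds $j$ in $L^\infty_tL^2_x$. By \eqref{jB} and \eqref{vtop}, $|v|_{\infty,\rho}\le C$ for $\rho=\min\{\delta,\frac{d+s_0}2\}$.

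The upper restrictions in $\mathcal R_d$ say that $\delta-d\le s$ and $\delta-d\le2s-\frac d2$, and that these are not both equalities. These are the hypotheses of \eqref{P3}, so Step 7 gives $|F\otimes F|_{\infty,\delta-d}\le C$.

Suppose that $|v|_{\infty,\rho}\le C$ for some $\rho\in(\frac d2,\delta)$, and let $\rho'=\min\{\delta,\rho+1\}$. The term $(v\times B)\times B$ is a product of $v$ and $B\otimes B$. Applying \eqref{P3} with the exponents $\rho$ and $\rho'-d$, we find
\begin{equation}\label{boot}
|f|_{\infty,\rho'-d}\lesssim(1+|v|_{\infty,\rho})\,|F\otimes F|_{\infty,\rho'-d}\le C.
\end{equation}
Then \eqref{vtop} bounds $|v|_{\infty,\rho'}$. Finitely many repetitions complete the proof of \eqref{apriori}.

\step{Step 10: Passage to the limit.}
Let smooth data $U_0^n$ converge to $U_0$ in $X^{\delta,s}$. Choose an admissible weight with $m_k\to\infty$ for which $|v_0^n|_\delta+|F_0^n|_s$ is bounded. By Part (i), $U^n\to U$ in $C([0,T];L^2)$. For each component with a positive Sobolev exponent, \eqref{apriori} makes the high frequencies uniformly small. Hence $U^n\to U$ in $C([0,T];X^{\delta,s})$.

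A diagonal argument extends this convergence to arbitrary data $U^n_0$. The bound for $s>0$ is \eqref{apriori} with $m\equiv1$. This proves (ii).

\step{Step 11: Smoothing.}
We may assume $\delta'>\delta$. Then $(\rho,s)\in\mathcal R_d$ for all $\rho\in[\delta,\delta']$. By (ii), it is enough to find arbitrarily small times $t$ with $v(t)\in H^{\delta'}$. If $s=0$, then $\delta'<\frac d2$ and \eqref{energy} provides them.

Let $s>0$ and take $m\equiv1$. The bounds \eqref{apriori} and \eqref{vL1} pass to the limit. In particular $v(t_1)\in H^\rho$ for almost every $t_1$, where $\rho=\frac{d+s_0}2$. If $\rho<\delta'$, we restart at $t_1$ and obtain $|v|_{\infty,\rho}<\infty$ on $[t_1,T]$. Put $\rho'=\min\{\delta',\rho+1\}$. By \eqref{P3} and the argument for \eqref{boot}, we have $|f-g|_{\infty,\rho'-d}<\infty$. Duhamel's formula and \eqref{L1} then give $v(t)\in H^{\rho'}$ for $t>t_1$. We repeat this until $\delta'$ is reached.
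\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S3}

We keep $c=\sigma=1$ and write $X=X^{\delta,s}$.

\begin{proof}[Proof of Theorem \ref{T2}]
Let
\[
\mathcal A_n=\Big\{U_0\in X:\sup_{0\le t\le1/n}\|U(t)\|_X\le n\Big\}.
\]
The norm of $X$ is lower semicontinuous on $L^2$. By Theorem \ref{T1}-(i), each $\mathcal A_n$ is therefore closed, and $U\in L^\infty(0,T;X)$ for some $T>0$ only if $U_0\in\bigcup_n\mathcal A_n$. By Baire's theorem it suffices to show that no $\mathcal A_n$ contains a ball. Suppose that one contains the ball of radius $\epsilon$ about $U_0^*$. We may take $U_0^*$ smooth.

\step{Step 1: Moving the ball to the origin.}
Let $U_0$ be smooth with $\|U_0\|_X<\epsilon$. By translation invariance, $U_0+U_0^*(\cdot+h)\in\mathcal A_n$ for all $h\in\R^d$. By Theorem \ref{T1}-(ii), the corresponding solutions and their time derivatives are bounded in every $H^\ell$, locally in time and uniformly in $h$. Along a sequence $|h|\to\infty$, they converge locally uniformly to a smooth solution with data $U_0$. Uniqueness and weak lower semicontinuity give $U_0\in\mathcal A_n$.

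\step{Step 2: Concentrated perturbations.}
Let $\bar U$ be the solution with fixed smooth data $\bar U_0$, where $\|\bar U_0\|_X<\epsilon/2$. Fix a profile $(v^\circ,E^\circ,B^\circ)\in X\cap C_c^\infty$. For large $N$, let $U$ be the solution with data
\[
\bar U_0+(\lambda v^\circ,\mu E^\circ,\mu B^\circ)(Nx),
\]
where $\lambda$ and $\mu$ are powers of $N$. In every case below, $\lambda\le N^{d/2-\delta}$ if $v^\circ\ne0$, and $\mu\le N^{d/2-s}$ if $F^\circ\ne0$. The perturbation therefore has norm less than $\epsilon/2$ if the profile does, which we assume. Write
\[
U-\bar U=(\lambda\tilde v,\mu\tilde E,\mu\tilde B)(N^dt,Nx).
\]
By Step 1, for $0\le t\le1$ and large $N$,
\begin{equation}\label{contra}
\lambda N^{\delta-d/2}\|\tilde v(t)\|_{\dot H^\delta}+\mu N^{s-d/2}\|\tilde F(t)\|_{\dot H^s}\le4n.
\end{equation}
We display $c$ in the rescaled system for later use. With barred quantities evaluated at $(N^{-d}t,x/N)$, it reads
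\begin{equation}\label{resc}
\left\{\begin{aligned}
j'&=c\mu\tilde E+\lambda\tilde v\times\bar B+\mu(\bar v+\lambda\tilde v)\times\tilde B,\\
\partial_t\tilde v+\nu\Lambda^d\tilde v&=\lambda^{-1}N^{-d}\,\PP\big[j'\times(\bar B+\mu\tilde B)+\mu\bar j\times\tilde B\big]\\
&\quad-N^{1-d}\,\PP\dv(\bar v\otimes\tilde v+\tilde v\otimes\bar v+\lambda\tilde v\otimes\tilde v),\\
\partial_t\tilde F-cN^{1-d}\M\tilde F&=-c\mu^{-1}N^{-d}(j',0).
\end{aligned}\right.
\end{equation}

The barred coefficients are bounded with all their space derivatives, and converge locally uniformly to their values at $(0,0)$. For our choices of $\lambda$ and $\mu$, all scalar coefficients in the two evolution equations converge once $j'$ is substituted. Fix a large integer $\ell$. The right-hand sides are then polynomial maps from $H^\ell$ to $H^{\ell-1}\times H^\ell\times H^\ell$. They are uniformly Lipschitz on bounded sets, and converge pointwise as $N\to\infty$.

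In addition, $\|S(t)\|_{H^{\ell-1}\to H^\ell}\lesssim t^{-1/d}$ for $t\le1$, and the unitary groups $e^{tcN^{1-d}\M}$ converge strongly. Each limit problem below has a smooth solution on $[0,1]$. Subtract the two Duhamel formulas and apply Gronwall's lemma with the integrable kernel $t^{-1/d}$, as long as the difference has norm at most one. This shows that $\tilde U$ converges to the limit solution in $C([0,1];H^\ell)$.

\step{Step 3: The four cases.}
Let $\Phi$ denote a smooth divergence-free field with $\Phi(0)=Me_1$, where $M>0$. If $\Phi$ only has to be small in $H^{d/2}$, then $M$ can be arbitrarily large. Indeed, for radial $\varphi$ the field $\PP(\varphi e_1)$ equals $(1-\frac1d)\varphi(0)e_1$ at the origin, and $\varphi(0)$ is not controlled by $\|\varphi\|_{H^{d/2}}$. The following cases cover the complement of $\mathcal R_d$.

\smallskip\emph{(a) $s>\delta+d$.} Choose $\delta'\in(\delta,s-d)$, $\lambda=N^{d/2-\delta'}$ and $\mu=\lambda N^{-d}$. Take $\bar U_0=(0,0,\Phi)$ and the profile $(v^\circ,0,0)$, with $v^\circ\times e_1\ne0$. In the limit,
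\[
\tilde v=S(t)v^\circ,\qquad\tilde B=0,\qquad\partial_t\tilde E=-M\tilde v\times e_1.
\]
Thus the limit of $\tilde E$ is not identically zero. Since $\mu N^{s-d/2}=N^{s-d-\delta'}\to\infty$, this contradicts \eqref{contra}.

\smallskip\emph{(b) $s<\frac d2$ and $\delta>2s+\frac d2$.} Choose $s'\in(s,\frac d2)$ with $\delta>2s'+\frac d2$. Take $\mu=N^{d/2-s'}$, $\lambda=N^{-2s'}$, $\bar U=0$ and the profile $(0,E^\circ,B^\circ)$, with $\PP(E^\circ\times B^\circ)\ne0$. In the limit,
\[
\tilde F=F^\circ,\qquad\partial_t\tilde v+\nu\Lambda^d\tilde v=\PP(E^\circ\times B^\circ).
\]
The limit of $\tilde v$ is not identically zero, while $\lambda N^{\delta-d/2}\to\infty$. This contradicts \eqref{contra}.

\smallskip\emph{(c) $s\ge\frac d2$ and $\delta>s+d$, or $(\delta,s)=(\frac{3d}2,\frac d2)$.} Take $\mu=N^{d/2-s}$, $\lambda=\mu N^{-d}$, $\bar U_0=(0,\Phi,0)$ and a nonzero profile $(0,0,B^\circ)$. In the limit,
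\[
\tilde F=(0,B^\circ),\qquad\partial_t\tilde v+\nu\Lambda^d\tilde v=M\,\PP(e_1\times B^\circ).
\]
The force is nonzero, since $\nabla\times(e_1\times B^\circ)=-\partial_1B^\circ$. At a suitable time, \eqref{contra} gives
\[
N^{\delta-s-d}(\kappa M+o(1))\le4n,
\]
where $\kappa>0$ does not depend on $\Phi$. This is false for large $N$ if $\delta>s+d$. At the corner it is false once we choose $M>4n/\kappa$.

\smallskip\emph{(d) $(\delta,s)=(\frac d2,0)$.} Take $\mu=N^{d/2}$, $\lambda=1$, $\bar U_0=(\Phi,0,0)$ and the profile $(0,0,B^\circ)$, with $e_1\times B^\circ\ne0$. In the limit $\tilde F=(0,B^\circ)$, and
\[
\partial_t\tilde v+\nu\Lambda^d\tilde v=\PP\big[((Me_1+\tilde v)\times B^\circ)\times B^\circ\big],\qquad\tilde v(0)=0.
\]
The solution is proportional to $M$. The field $(e_1\times B^\circ)\times B^\circ$ has nonzero mean, because its first component is $-|e_1\times B^\circ|^2$. It is therefore not annihilated by $\PP$, and the solution is not identically zero. Now \eqref{contra} gives $\kappa M\le4n$ with $\kappa>0$ independent of $\Phi$. This is false for large $M$.
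\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S4}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $(\delta,s)\notin\mathcal K_2\cup\{(0,0)\}$. The substitution $U(t,x)=\sigma^{-1}U'(t/\sigma,x)$ makes $\sigma=1$ and multiplies $c$ and $\nu$ by a fixed constant. Only large values of $c$ will be used.

\step{Step 1: Reduction to \eqref{contra}.}
Replace the set $\mathcal A_n$ of Section \ref{S3} by its intersection over all $c$ under consideration. This set is closed. If it contains a ball, Step 1 of that section, applied for each fixed $c$, moves the ball to the origin. Then \eqref{contra} holds uniformly in $c$, and we use \eqref{resc} with $c=N$.

We take $\bar U_0=0$ or $\bar U_0=(0,0,\Phi)$. By \cite[Theorem 1.1]{KLN}, $\bar U$ is bounded in every $L^\infty(0,1;H^\ell)$ uniformly in $c$. The equation
\[
\partial_t\bar E+c^2\bar E=c(\nabla\times\bar B-\bar v\times\bar B),\qquad\bar E(0)=0,
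\]
shows that $c\bar E$ is bounded in the same spaces. Hence so are $\bar j$, $\partial_t\bar B$ and $\partial_t\bar v$. The coefficient of $\bar j$ in \eqref{resc} tends to zero in all the cases below, so the convergence argument of Section \ref{S3} applies. Let $F^\flat$ solve the damped Maxwell system $\partial_tF^\flat-\M F^\flat=-(E^\flat,0)$ with data $F^\circ$.

\step{Step 2: The three cases.}

\emph{(a) $s<1$ and $\delta>2s$.} Choose $s'\in(s,1)$ with $\delta>2s'$. Take $\mu=N^{1-s'}$, $\lambda=N^{1-2s'}$, $\bar U=0$ and $v^\circ=0$, with $\PP(E^\circ\times B^\circ)\ne0$. In the limit,
\[
\tilde F=F^\flat,\qquad\partial_t\tilde v-\nu\Delta\tilde v=\PP(E^\flat\times B^\flat).
\]
The limit of $\tilde v$ is not identically zero, and $\lambda N^{\delta-1}\to\infty$. This contradicts \eqref{contra}.

\smallskip\emph{(b) $s\ge1$ and $\delta>s+1$, or $(\delta,s)=(2,1)$.} Take $\mu=N^{1-s}$, $\lambda=N^{-s}$, $\bar U_0=(0,0,\Phi)$ and the profile $(0,E^\circ,0)$, with $\PP(E^\circ\times e_1)\ne0$. In the limit,
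\[
\tilde F=F^\flat,\qquad\partial_t\tilde v-\nu\Delta\tilde v=\PP\big[E^\flat\times(Me_1+\mathbf 1_{s=1}B^\flat)\big].
\]
Thus $\tilde v=Mv_1+\mathbf 1_{s=1}v_2$, where $v_1\not\equiv0$ and $v_2$ do not depend on $\Phi$. The factor in \eqref{contra} is $N^{\delta-s-1}$. If $s>1$, it tends to infinity. If $s=1$, it is at least one and $M$ can be arbitrarily large. Both alternatives contradict \eqref{contra}.

\smallskip\emph{(c) $s>\delta+1$, or $(\delta,s)=(0,1)$.} Take $\lambda=N^{1-\delta}$, $\mu=N^{-\delta}$, $\bar U_0=(0,0,\Phi)$ and the profile $(v^\circ,0,0)$, with $v^\circ\times e_1\ne0$. The limit $\tilde v$ solves the heat equation if $\delta>0$, and the Navier-Stokes equations on $\R^2$ if $\delta=0$. It is smooth and independent of $\Phi$. The limit field solves
\[
\partial_t\tilde F-\M\tilde F=-\big(\tilde E+\tilde v\times(Me_1+\mathbf 1_{\delta=0}\tilde B),0\big),\qquad\tilde F(0)=0.
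\]
It is proportional to $M$ and not identically zero. So \eqref{contra} gives $N^{s-1-\delta}(\kappa M+o(1))\le4n$, with $\kappa>0$ independent of $\Phi$. This fails for large $N$ if $s>\delta+1$, and for large $M$ if $(\delta,s)=(0,1)$.

In all cases the closed sets have empty interior, and Baire's theorem applies.
\end{proof}

\section{Appendix}\label{SA}

\subsection{Appendix A: Chemin-Lerner norms}

Let $(\Delta_k)_{k\ge-1}$ be the nonhomogeneous dyadic blocks. We call a sequence $m$ \emph{admissible} if $m_{-1}=1$ and $m_k\le m_{k+1}\le\frac{k+3}{k+2}m_k$. Then $1\le m_l/m_k\le1+l-k$ for $l\ge k$. On a time interval $I=[t_1,t_2]\subset[0,T]$, set
\[
|h|_\rho=\big\|2^{\rho k}m_k\|\Delta_kh\|_{L^2}\big\|_{\ell^2},\qquad|h|_{p,\rho}=\big\|2^{\rho k}m_k\|\Delta_kh\|_{L^p(I;L^2)}\big\|_{\ell^2}.
\]
For $m\equiv1$ these are the norms of $H^\rho$ and of the Chemin-Lerner space $\tilde L^p(I;H^\rho)$. For every admissible $m$ and $\rho'>\rho$, the norm $|h|_{p,\rho}$ is controlled by that of $\tilde L^p(I;H^{\rho'})$, and also by that of $L^p(I;H^{\rho'})$.

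A compact subset of $H^\rho$ has uniformly small tails, so it is bounded in $|\cdot|_\rho$ for some admissible $m$ with $m_k\to\infty$. This use of weights is a form of the frequency envelopes of \cite{Tao}.

Let $1\le q\le p\le\infty$ and $\partial_tz+\nu\Lambda^dz=\PP h$. Young's inequality in time, applied to each block, gives
\begin{equation}\label{L1}
|z|_{p,\rho+d/p}\lesssim_T|z(t_1)|_\rho+|h|_{q,\rho-d+d/q}.
\end{equation}
Different summands of $h$ may be given different exponents $q$. The damped Maxwell flow is a contraction on $L^2$, so for $c=\sigma=1$
\begin{equation}\label{L2}
|F|_{\infty,\rho}\le|F(t_1)|_\rho+|v\times B|_{1,\rho}.
\end{equation}

We use three standard consequences of Bony's decomposition \cite[Sections 2.6.3 and 2.8]{BCD}. For $\rho>0$, $\rho_0<\frac d2$ and $\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4}$,
\begin{align}
|h_1h_2|_{p,\rho}&\lesssim\|h_1\|_{L^{p_1}_tL^\infty_x}|h_2|_{p_2,\rho}+\|h_2\|_{L^{p_3}_tL^\infty_x}|h_1|_{p_4,\rho},\label{P1}\\
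|h_1h_2|_{p,\rho}&\lesssim\|h_1\|_{L^p_tL^\infty_x}|h_2|_{\infty,\rho}+\|h_2\|_{L^\infty_tH_x^{\rho_0}}|h_1|_{p,\rho+d/2-\rho_0}.\label{P2}
\end{align}
Next let $\rho,\rho_1,\rho_2$ be real, with $\rho_1+\rho_2>0$. If $\rho\le\min\{\rho_1,\rho_2\}$ and $\rho\le\rho_1+\rho_2-\frac d2$, and these two are not both equalities, then
\begin{equation}\label{P3}
|h_1h_2|_{\infty,\rho}\lesssim|h_1|_{\infty,\rho_1}|h_2|_{\infty,\rho_2}.
\end{equation}
The weight does not affect the proofs. In each dyadic interaction, its value at the output frequency is at most a constant times its value at the higher input frequency.

\subsection{Appendix B: The fractional Stokes semigroup}

\begin{lemma}\label{Lheat}
The operator $S(\tau)\PP$ is convolution with $\tau^{-1}K(\cdot/\tau^{1/d})$. The kernel $K$ is even, $|\nabla^kK(y)|\lesssim\langle y\rangle^{-d-k}$, and $K(0)$ is symmetric positive definite. In particular,
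\[
\|S(\tau)\PP h\|_{L^\infty}\lesssim\tau^{-1/p}\|h\|_{L^p}\qquad\text{for }1\le p<\infty.
\]
Moreover,
\begin{equation}\label{heat}
\|S(t)z_0\|_{L^2_tL^\infty_x}\lesssim\|z_0\|_{L^2},\qquad\Big\|\int_0^t(t-t')^{-3/4}\|g(t')\|_{L^{4/3}}\,dt'\Big\|_{L^2_t}\lesssim\|g\|_{L^{4/3}_{t,x}}.
\end{equation}
Finally, let $\partial_tz+\nu\Lambda^dz=\PP(f-g)$ on $[0,T]$, and put $z^*(t_0):=\sup_{0\le t\le t_0/2}\|S(t_0-t)z(t)\|_{L^\infty}$. Then
\[
\|z^*\|_{L^2(0,2T)}\lesssim\|z(0)\|_{L^2}+\|f\|_{L^2(0,T;L^1)}+\|g\|_{L^{4/3}((0,T)\times\R^d)}.
\]
\end{lemma}

\begin{proof}
The symbol of $K$ is $e^{-\nu|\xi|^d}(\mathrm{Id}-\xi\otimes\xi/|\xi|^2)$, and its integral is positive definite. The decay of $K$ follows by decomposing the symbol dyadically and integrating by parts.

Let $c_k$ be the $L^2$ norm of the part of $z_0$ with $2^k\le|\xi|<2^{k+1}$. Then
\[
\|S(t)z_0\|_{L^\infty}\lesssim\sum_{k\in\mathbb Z}2^{dk/2}e^{-\nu t2^{dk}}c_k.
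\]
The time integral of its square is at most $C\sum_{k,l}2^{-d|k-l|/2}c_kc_l\lesssim\|z_0\|_{L^2}^2$. The second bound in \eqref{heat} is the Hardy-Littlewood-Sobolev inequality. By Duhamel's formula,
\[
z^*(t_0)\lesssim\|S(t_0)z(0)\|_{L^\infty}+\frac1{t_0}\int_0^{t_0/2}\|f\|_{L^1}\,dt+\int_0^{t_0/2}(t_0-t)^{-3/4}\|g\|_{L^{4/3}}\,dt.
\]
The last assertion follows from \eqref{heat} and Hardy's inequality.
\end{proof}

\subsection{Appendix C: Weighted estimates at one scale}

\begin{lemma}\label{Lweight}
Let $v\in H^\infty$ be divergence-free, $x_0\in\R^d$, $r>0$ and $w=v-(S(r^d)v)(x_0)$. With $\psi_r$, $\chi_r$ and $\gamma$ as in Step 1 of Section \ref{S2},
\begin{enumerate}
\item[(a)] $r^{-d/2}\|\psi_rw\|_{L^2}+r^{-d/4}\|\psi_rw\|_{L^4}+r^{-d}\|\chi_rw\|_{L^1}\lesssim\gamma$;
\item[(b)] $\int\chi_rw\cdot\Lambda^dv\,dy\ge-C\gamma^2$;
\item[(c)] $|\QQ(\chi_rw)|\lesssim\gamma\psi_r$ pointwise;
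\item[(d)] $\big\||w|\,|\nabla\QQ(\chi_rw)|\big\|_{L^2}\lesssim r^{d/2-1}\gamma^2$.
\end{enumerate}
The constants depend only on $d$ and $\nu$.
\end{lemma}

\begin{proof}
By translation and scaling, take $x_0=0$ and $r=1$. Split $w=w_1+w_2$, where $w_1=S(1)v-(S(1)v)(0)$ and $w_2=v-S(1)v$. The Cauchy-Schwarz inequality in Fourier variables and Plancherel's theorem give, for $k\ge1$,
\begin{equation}\label{w12}
|w_1(y)|\lesssim\gamma|y|^{1/4},\qquad\|\nabla^kw_1\|_{L^\infty}+\|\Lambda^dS(1)v\|_{L^\infty}+\|w_2\|_{H^{d/2-1/4}}\lesssim_k\gamma.
\end{equation}
For the first bound we used $\int\min\{1,|y||\xi|\}^2|\xi|^{-d-1/2}d\xi=C|y|^{1/2}$. Since $H^{d/2-1/4}\subset L^2\cap L^4$ and $\psi\in L^2$, (a) follows.

For (b), write
\[
\int\chi w\cdot\Lambda^dv=\int\chi w\cdot\Lambda^dS(1)v+\int\Lambda^d(\chi w_1)\cdot w_2+\int\psi w_2\cdot[\psi,\Lambda^d]w_2+\|\Lambda^{d/2}(\psi w_2)\|_{L^2}^2.
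\]
The first two terms are $O(\gamma^2)$ by \eqref{w12}. For the third, note that
\[
\big||\xi|^d-|\eta|^d\big|\lesssim\langle\xi-\eta\rangle^d\langle\xi\rangle^{\frac{d-1}2}\langle\eta\rangle^{\frac{d-1}2},
\]
and that $\langle\xi\rangle^d\hat\psi\in L^1$ because $\psi\in H^\infty$. The commutator therefore maps $H^{(d-1)/2}$ to $H^{-(d-1)/2}$, and the third term is $O(\gamma^2)$ as well. The fourth term is nonnegative.

Next, $\QQ(\chi w)=\Gamma*h$, where $\Gamma(y)=C_d\,y/|y|^d$ and $h=\dv(\chi w)=\nabla\chi\cdot w$. We have $\int h=0$, and by \eqref{w12}
\[
\|h\|_{L^4(B(z,1))}\lesssim\gamma\langle z\rangle^{-d-7/4}.
\]
Since $d<4$, the kernel $\Gamma$ is locally in $L^{4/3}$, so $|\Gamma*h|\lesssim\gamma$. For $|y|\ge1$, write
\[
\Gamma*h(y)=\int(\Gamma(y-z)-\Gamma(y))h(z)\,dz.
\]
The region $|z|\le|y|/2$ contributes at most $C|y|^{-d}\int|z||h|\lesssim\gamma|y|^{-d}$. Summing over unit balls, we see that the rest contributes at most $C\gamma|y|^{-d-3/4}$. This proves (c), because $\langle y\rangle^{-d}\le\psi$.

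Finally, $\nabla^2\Delta^{-1}$ is bounded on $L^4$, and on $L^2(|y|^\theta dy)$ for $|\theta|<d$ by \cite{Stein}. With $\theta=\frac12$, the left-hand side of (d) is at most
\[
C\|w_2\|_{L^4}\|h\|_{L^4}+C\gamma\big\||y|^{1/4}h\big\|_{L^2}\lesssim\gamma^2.\qedhere
\]
\end{proof}

\subsection{Appendix D: A bilinear estimate for the Maxwell equations}

If $\dv B_0=0$, diagonalizing the symbol of $\M$ gives the orthogonal decomposition
\begin{equation}\label{modes}
e^{t\M}F_0=\sum_{\lambda\in\{0,\pm1\}}e^{-i\lambda t\Lambda}F^\lambda,\qquad B^0=0,\qquad\hat E^\lambda(\eta)=-\lambda\frac\eta{|\eta|}\times\hat B^\lambda(\eta)\quad(\lambda=\pm1).
\end{equation}
The next proof uses the change of variables behind the local smoothing effect \cite{KPV}. Related bilinear identities appear in \cite{PV}.

\begin{lemma}\label{Lnull}
Let $u=e^{-it\Lambda}u_0$, and let $\partial_tF-\M F=-(j,0)$ with $\dv B=0$ on $[0,T]$. With $\chi$ and $[F]_T$ as in \eqref{weights} and \eqref{bracket}, for every $r>0$,
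\[
\int_0^T\!\!\iint\chi\Big(\frac{x-y}r\Big)\big|u(t,x)E(t,y)+Ru(t,x)\times B(t,y)\big|^2\,dx\,dy\,dt\le C(d)\,r\,\|u_0\|_{L^2}^2[F]_T^2.
\]
\end{lemma}

\begin{proof}
By Duhamel's formula, Minkowski's inequality and \eqref{modes}, we may assume that $F=e^{-i\lambda t\Lambda}F^\lambda$. By density we may take $\hat u_0$ and $\hat F^\lambda$ bounded and compactly supported. The expression inside the square is a constant multiple of
\[
\iint e^{i(x\cdot\xi+y\cdot\eta-t\phi)}\,q(\xi,\eta)\,d\xi\,d\eta,\qquad\phi=|\xi|+\lambda|\eta|,\qquad q=\hat u_0(\xi)\Big(\hat E^\lambda(\eta)+\frac\xi{|\xi|}\times\hat B^\lambda(\eta)\Big).
\]
Put $\theta=\xi/|\xi|-\lambda\eta/|\eta|$. For each of the three values of $\lambda$, \eqref{modes} gives $|q|\le|\theta||\hat u_0(\xi)||\hat F^\lambda(\eta)|$.

Partition the frequency space into $d$ regions according to the largest of $|\theta_1|,\dots,|\theta_d|$. It suffices to treat the part $Q(t,x,y)$ of the integral which comes from the region $\Omega$ where $|\theta_1|$ is largest.

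Write $\xi=(\xi_1,\xi')$ and $\eta=(\eta_1,\eta')$. For fixed $\xi'$, $\eta'$ and $\zeta=\xi_1+\eta_1$, we have $\partial\phi/\partial\xi_1=\theta_1$. This derivative vanishes only when
\[
\xi_1/|\xi'|=\lambda(\zeta-\xi_1)/|\eta'|,
\]
an equation with a single solution for almost every $(\xi',\eta')$. So $\xi_1\mapsto\phi$ is a change of variables on each of two half-lines.

Restrict $Q$ to the hyperplane $x_1=y_1+h$. On each half-line, apply Plancherel's theorem in the variables $(t,x',y',y_1)$, whose dual variables are $(\phi,\xi',\eta',\zeta)$. Uniformly in $h\in\R$,
\[
\int_\R\int_{\{x_1=y_1+h\}}|Q|^2\,dx'\,dy\,dt\lesssim\iint_\Omega\frac{|q|^2}{|\theta_1|}\,d\xi\,d\eta\lesssim\|u_0\|_{L^2}^2\|F^\lambda\|_{L^2}^2,
\]
because $|\theta|^2\le d|\theta_1|^2\le2d|\theta_1|$ on $\Omega$. On this hyperplane $\chi((x-y)/r)\le\langle h/r\rangle^{-d-1}$. Integration in $h$ produces the factor $r$.
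\end{proof}

\end{document}
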